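\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=1.15in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\varinjlim\nolimits}
\newcommand{\Lim}{\varprojlim\nolimits}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{cond}
 {\refstepcounter{equation}%
  \begin{list}{}{\setlength{\leftmargin}{40pt}\setlength{\rightmargin}{20pt}%
  \setlength{\labelwidth}{26pt}\setlength{\labelsep}{14pt}}%
  \item[\textup{(\theequation)}]}
 {\end{list}}

\title{Direct limits, fixed points, and kernels of tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When do limits of set-valued functors on a small category $\E$ commute with
direct limits? Bergman showed that they do if and only if some finite set of
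objects is weakly initial, and the improper congruence on the union of the
corresponding hom-functors is finitely generated.

We give a simpler proof. The two sets to be compared lie inside a common set,
each element of which comes with an increasing family of congruences. The
element belongs to the first set when some member of that family is improper,
and to the second when the union is. Injectivity of the comparison map and both
directions of the criterion are read off from this description.

Bergman's criteria for groups, monoids, categories with finitely many objects
and partially ordered sets are then deduced.
\end{abstract}

\section{Introduction.}\label{intro}

An element of a direct limit of sets can be traced back to some term of the
system, and so can any finite number of equations that it satisfies. Being a
fixed point of a monoid action, or a point of the limit of a functor, is in
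general a matter of infinitely many equations. So for a small category $\E$ and
a directed system $(X_i)_{i\in I}$ of functors $\E\to\Set$, the comparison map
\begin{equation}\label{iota}
\iota:\ \colim_I\,(\Lim_{\E} X_i)\ \longrightarrow\ \Lim_{\E}\,(\colim_I X_i)
\end{equation}
need not be bijective.

Call a set $A$ of objects \emph{weakly initial} if each object of $\E$ receives
a morphism from a member of $A$. The main result of Bergman's paper
\cite[Proposition~4 and Theorem~5]{B} says that $\iota$ is always one-to-one
exactly when a finite weakly initial set $A$ exists; that without such a set
surjectivity can fail too; and that, given any such $A$, the map $\iota$ is
always bijective exactly when the improper congruence on
$H=\bigsqcup_{E\in A}\E(E,-)$ is finitely generated. This is
Theorem~\ref{main} below. (Results of \cite{B} are numbered as in the arXiv
version.) The same categories had been characterized in other terms by
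Par\'e \cite[Proposition~7]{P}, who calls them \emph{L-finite}; one of his
conditions is that $\E$ have a finitely generated initial subcategory. For
recent work relating initial subcategories to presentations of the constant
functor, see \cite{BDL}.

The proof in \cite{B} begins with a lemma on downsets, which uses Zorn's Lemma.
It then has three separate arguments: one for injectivity, one for surjectivity,
and one for the converse. The last of these finds a point in the limit of a
quotient $H/C$, with $C$ finitely generated, and uses that point to enlarge $C$
to the improper congruence. A second route, also pointed out in \cite{B}, is the
general theorem that an algebra is finitely presented if and only if its
hom-functor respects direct limits (see \cite[Chapter~3]{AR}), applied to the
one-point functor. The usual proof of necessity there makes the object a retract
of a finitely presented one and shows that such retracts are finitely presented.
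A change of generators is then needed to reach the given $H$.

We replace these arguments by one computation. Both sides of \eqref{iota} are
subsets of $\colim_I\prod_{E\in A}X_i(E)$, and $\iota$ is the inclusion of one in
the other. The two subsets are described in \eqref{two} below, after which each
direction of the criterion takes a few lines. No retract, change of generators
or enlargement of a congruence is involved, and the lemma on downsets is not
needed. Our only input is the description of a direct limit of sets.

The ingredients are not new. The quotients $H/C$ and the counterexamples in
Theorem~\ref{main}(b) are Bergman's; we index the latter differently.
Lemma~\ref{restrict} is standard, and appears for well-founded posets in the
description of limits by ``presections'' in \cite{DL}. Embedding both sides in a
finite product is the familiar way to prove \emph{sufficiency} once a finite
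presentation has been chosen, as in \cite{K} for modules. The simplification
comes from describing the two subsets \emph{before} assuming anything about
relations, so that the same description also gives necessity.

In \S\ref{monoid} we fix notation and show the idea in the case of a monoid. The
main theorem is proved in \S\ref{cat}. The specialized criteria of \cite{B} are
derived from it in \S\S\ref{div}--\ref{poset}, which a reader interested only in
the main theorem may omit.

\section{Direct limits, and a look at monoids.}\label{monoid}

Directed sets are understood to be nonempty. Let $(X_i)_{i\in I}$ be a directed
system of sets, with direct limit $X_\infty$. For $x\in X_j$ and $k\geq j$ in
$I$, write $x^{(k)}$ and $x^{(\infty)}$ for the images of $x$ in $X_k$ and
$X_\infty$. The direct limit has the following standard description.

\begin{cond}\label{dl}
Each element of $X_\infty$ has the form $x^{(\infty)}$, and
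$x^{(\infty)}=y^{(\infty)}$ if and only if $x^{(k)}=y^{(k)}$ for some $k\in I$.
\end{cond}

We shall use two consequences.

\begin{cond}\label{prod}
Direct limits of sets commute with finite products.
\end{cond}
\begin{cond}\label{sub}
If subsets $Y_i\subseteq X_i$ form a subsystem, then $\colim_I Y_i$ embeds in
$X_\infty$, and contains $x^{(\infty)}$ if and only if $x^{(k)}\in Y_k$ for
some $k$.
\end{cond}

Statement \eqref{prod} holds because finitely many representatives, or finitely
many equalities, can be moved to a common index. In \eqref{sub}, the embedding
and the ``if'' are immediate from \eqref{dl}. For the ``only if'', when
$x^{(\infty)}=y^{(\infty)}$ with $y\in Y_i$, we have $x^{(k)}=y^{(k)}\in Y_k$
for some $k$.

To see where we are heading, let a monoid $M$ act on the left on the system.
Attach to each point $x$ the relation $K(x)=\{(a,b)\in M\times M\mid ax=bx\}$,
so that $x$ is fixed if and only if $K(x)=M\times M$. By \eqref{dl},
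$x^{(\infty)}$ is fixed when the \emph{union} of the $K(x^{(k)})$ is
$M\times M$. By \eqref{sub}, it comes from a fixed point when \emph{one} of them
is. Moreover, any left congruence $C$ is $K(x)$ for the class $x$ of $1$ in
$M/C$. So the question is whether $M\times M$ can be a directed union of proper
left congruences, that is, whether it fails to be finitely generated.

For a general category we do the same thing, with a finite tuple in place of the
point $x$.

\section{The criterion for a small category.}\label{cat}

Let $\E$ be a small category, its hom-sets taken to be disjoint. An
\emph{$\E$-set} is a functor $X:\E\to\Set$, and we abbreviate $X(a)(y)$ to $ay$.
Its limit $\Lim_\E X$ consists of the families $(y_F)_{F\in\Ob(\E)}$ with
$y_F\in X(F)$ and $ay_F=y_G$ for all $a:F\to G$. The direct limit $X_\infty$ of
a directed system of $\E$-sets is formed object by object, and $\iota$ sends the
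class of $(y_F)\in\Lim_\E X_j$ to $(y_F^{(\infty)})$.

Given a set $A$ of objects, let $H(F)$ be the set of morphisms from members of
$A$ to $F$. Composition makes $H$ an $\E$-set. By a \emph{pair} we shall mean an
element of $H(F)\times H(F)$ for some $F$. A \emph{congruence} on $H$ is a set
$C$ of pairs which is an equivalence relation on each $H(F)$, and which contains
$(ca,cb)$ whenever it contains $(a,b)$ and these composites are defined. It has
a quotient $\E$-set $H/C$. The \emph{improper} congruence is the set of all
pairs. A congruence is \emph{finitely generated} if it is the least one
containing some finite set of pairs.

For an $\E$-set $X$, put $X(A)=\prod_{E\in A}X(E)$. If $x\in X(A)$ and
$a:E\to F$ with $E\in A$, write $ax$ for $ax_E\in X(F)$. The \emph{kernel} of
the tuple $x$ is the congruence
\[
K(x)\ =\ \{\text{pairs }(a,b)\mid ax=bx\}.
\]

\begin{lem}\label{restrict}
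If $A$ is weakly initial, then for every $\E$-set $X$, restriction to $A$ is a
bijection from $\Lim_\E X$ onto $\{x\in X(A)\mid K(x)\text{ is improper}\}$.
\end{lem}

\begin{proof}
If $x$ is the restriction of $y\in\Lim_\E X$, then $ax=y_F$ for all $a$ in the
nonempty set $H(F)$. So $K(x)$ is improper and $x$ determines $y$. Conversely,
if $K(x)$ is improper, let $y_F$ be the common value of the $ax$ with
$a\in H(F)$. Then $cy_F=(ca)x=y_G$ for every $c:F\to G$, and
$y_E=\id_E\,x=x_E$ for $E\in A$.
\end{proof}

\begin{thm}[Bergman]\label{main}
Let $\E$ be a small category.

\textup{(a)} Suppose $A$ is a finite weakly initial set of objects. Then $\iota$
is one-to-one for every directed system of $\E$-sets, and the following
conditions are equivalent:
\begin{cond}\label{bij}
The map $\iota$ is bijective for every directed system of $\E$-sets.
\end{cond}
\begin{cond}\label{fg}
The improper congruence on $H$ is finitely generated.
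\end{cond}

\textup{(b)} Suppose there is no finite weakly initial set. Then $\iota$ fails
to be onto for some directed system, and fails to be one-to-one for another.
\end{thm}

\begin{proof}
(a) Let $(X_i)_{i\in I}$ be a directed system of $\E$-sets. By \eqref{prod},
$X_\infty(A)=\colim_I X_i(A)$. Lemma~\ref{restrict} identifies the codomain of
$\iota$ with a subset of this set, and Lemma~\ref{restrict} together with
\eqref{sub} does the same for the domain. Since $\iota$ acts coordinatewise, it
becomes an inclusion. In particular it is one-to-one.

Take any element $x^{(\infty)}$ of $X_\infty(A)$, where $x\in X_j(A)$. The
kernels $K(x^{(k)})$ increase with $k\geq j$, and by \eqref{dl} their union is
$K(x^{(\infty)})$. Thus Lemma~\ref{restrict} and \eqref{sub} say that
\begin{equation}\label{two}
\begin{aligned}
x^{(\infty)}\in\colim_I\Lim_\E X_i
 &\iff \text{some } K(x^{(k)}) \text{ is improper},\\
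x^{(\infty)}\in\Lim_\E\colim_I X_i
 &\iff \textstyle\bigcup_k K(x^{(k)}) \text{ is improper}.
\end{aligned}
\end{equation}

If a finite set of pairs generates the improper congruence, the two conditions
on the right agree, since a finite subset of a directed union lies in one of its
terms. So \eqref{fg} implies \eqref{bij}.

For the converse, apply \eqref{two} to the system of quotients $H/C$, indexed by
the directed set of finitely generated congruences $C$, and to the tuple
$x=(\id_E)_{E\in A}$ in its first term, $H$. Here $K(x^{(C)})=C$, and the union
of these congruences is improper. So \eqref{bij} forces one of them to be
improper, which is \eqref{fg}.

(b) Fix a set $Z$. For each finite set $B$ of objects, let $X_B(F)$ be a point
if $F$ receives a morphism from a member of $B$, and $Z$ otherwise. The first
alternative persists along morphisms and when $B$ is enlarged. Hence identity
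maps of $Z$ and maps to the point make $(X_B)$ a directed system of $\E$-sets.
Since $X_B(F)$ is a point once $F\in B$, the codomain of $\iota$ is a point.

By hypothesis, the second alternative occurs for every $B$. So if
$Z=\varnothing$, each $\Lim_\E X_B$ is empty, and $\iota$ is not onto. If $Z$
has two elements, each $z\in Z$ gives an element of $\Lim_\E X_B$, with
coordinate $z$ wherever the second alternative occurs. These two elements are
distinct for every $B$ and are preserved by the connecting maps, so $\iota$ is
not one-to-one.
\end{proof}

Since \eqref{bij} does not mention $A$, condition \eqref{fg} holds for all
finite weakly initial sets if it holds for one.

\section{Digression: right division.}\label{div}

Condition \eqref{fg} can be restated in terms of single morphisms. Call a set
$N$ of morphisms \emph{closed} if it contains all identity morphisms and
satisfies
\begin{cond}\label{closed}
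If $b\in N$ and $ab$ is defined, then $\ ab\in N\iff a\in N$.
\end{cond}
The two implications express closure under composition and under what \cite{B}
calls right division. The second half of the next proof uses the principal
equivalence of a subset, an idea that goes back to Dubreil \cite{D}.

\begin{prop}[{\cite[Corollary~11]{B}}]\label{divprop}
Let $A$ be a finite weakly initial set, and for each object $F$ let an element
$e_F\in H(F)$ be given, with $e_F=\id_F$ when $F\in A$. Then \eqref{fg} is
equivalent to the following condition:
\begin{cond}\label{divcond}
There is a finite set $S$ of morphisms such that any closed set containing $S$
and all the $e_F$ contains every morphism of $\E$.
\end{cond}
\end{prop}

\begin{proof}
Given $S$, let $C$ be the congruence generated by the pairs $(se_F,e_G)$ for
$s:F\to G$ in $S$, and let $N$ consist of all $b:F\to G$ with $(be_F,e_G)\in C$.
This set contains $S$, the identities and the $e_G$. It satisfies
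\eqref{closed}, because $(be_F,e_G)\in C$ implies $(abe_F,ae_G)\in C$. So it
contains every morphism. For $b\in H(G)$ this says that $(b,e_G)\in C$, so $C$
is improper.

Conversely, let $S$ consist of the morphisms occurring in a finite generating
set for the improper congruence, and let $N$ be a closed set containing $S$ and
the $e_F$. The pairs $(a,b)$ such that
\[
ca\in N\iff cb\in N\qquad\text{for all $c$ for which $ca$ is defined}
\]
form a congruence. By \eqref{closed}, it includes every pair with both entries
in $N$, so it is improper. Taking $b=e_F$ and $c=\id_F$, we get
$H(F)\subseteq N$ for all $F$. Now any $c:F\to G$ has $ce_F\in H(G)\subseteq N$,
whence $c\in N$.
\end{proof}

If $\E$ has finitely many objects, we may take $A=\Ob(\E)$, and the $e_F$ drop
out. Thus \eqref{bij} holds if and only if $\E$ is finitely generated under
composition and right division \cite[Proposition~7]{B}.

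For a monoid $M$, congruences on $H$ are the left congruences on $M$, and we
obtain both criteria of \cite[Theorem~2]{B}. (They also characterize the monoids
of type left-$\mathrm{FP}_1$; see \cite{Ko,DGQZ}.) The closed subsets of a group
are its subgroups, so a group satisfies \eqref{bij} if and only if it is
finitely generated \cite[Theorem~1]{B}.

\section{Partially ordered sets.}\label{poset}

Regard a poset $J$ as a category, and let $A$ be its set of minimal elements.
If $J$ has a finite weakly initial subset, the minimal members of that subset
are exactly the elements of $A$. So such a subset exists if and only if $A$ is
itself finite and weakly initial.

Identify $H(E)$ with $\{F\in A\mid F\leq E\}$. For $B\subseteq J$, let $C_B$ be
the congruence generated by the sets $H(F)\times H(F)$ with $F\in B$. Its
component at $E$ is the equivalence relation generated by those of these sets
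for which $F\leq E$, since the relations so described already form a congruence.
In the language of \cite{B}, $B$ \emph{gathers $A$ under $E$} if this component
is all of $H(E)\times H(E)$, and $E$ is \emph{critical} if $J-\{E\}$ does not
gather $A$ under $E$.

\begin{thm}[{\cite[Theorem~14]{B}}]\label{posetthm}
A poset $J$ satisfies \eqref{bij} if and only if $A$ is finite and weakly
initial, and the critical elements form a finite set which gathers $A$ under
every element of $J$.

If a small category $\E$ satisfies \eqref{bij}, these conditions hold for the
poset $J$ associated with the preorder ``$\E(E,F)\neq\varnothing$'' on its
objects.
\end{thm}

\begin{proof}
By Theorem~\ref{main}(b), we may assume that $A$ is finite and weakly initial.
Each $H(F)$ is then finite, so \eqref{fg} says that $C_B$ is improper for some
finite $B$. It suffices to show that a minimal such $B$ is the set of critical
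elements.

If $E\notin B$, then $B\subseteq J-\{E\}$, so $E$ is not critical. Suppose some
$E\in B$ is not critical, and put $B'=B-\{E\}$. At each $F<E$ the congruences
$C_{B'}$ and $C_B$ have the same component, namely $H(F)\times H(F)$. As $E$ is
not critical, these components generate $H(E)\times H(E)$. Hence $C_{B'}$
contains all the generators of $C_B$, contradicting minimality.

For the last assertion, let $\pi:\E\to J$ be the canonical functor and $Y$ a
$J$-set. A compatible family for $Y\circ\pi$ takes equal values at objects with
the same image in $J$, and each relation $\pi E\leq\pi F$ comes from a morphism
$E\to F$. So $\Lim_\E(Y\circ\pi)\cong\Lim_J Y$, naturally in $Y$. Composition
with $\pi$ also respects direct limits, so \eqref{bij} passes from $\E$ to $J$.
\end{proof}

\section{Remarks.}\label{remarks}

The obstacle in the proof of necessity in \cite{B} is that $H/C$ can have
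nonempty limit although $C$ is proper. This happens, for instance, for a
nontrivial monoid with a right zero. We do not meet it because we never ask
whether that limit is nonempty. We follow a single tuple, that of the identity
morphisms, and ask whether it eventually belongs to the limit. The passage to a
later index that this may require is contained in \eqref{sub}, which is a
statement about sets.

The description \eqref{two} also settles the question for each index set
separately. Fix a directed set $I$, and suppose $A$ is finite and weakly
initial. Then $\iota$ is bijective for all systems indexed by $I$ if and only if
\begin{cond}\label{fixedI}
Every increasing family $(C_i)_{i\in I}$ of congruences on $H$ whose union is
improper has an improper member.
\end{cond}
For sufficiency, given $x\in X_j(A)$, apply \eqref{fixedI} with
$C_k=K(x^{(k)})$ for $k\geq j$ and $C_k$ the equality relation for all other
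$k$. For necessity, apply \eqref{two} to the system $(H/C_i)_{i\in I}$ and the
image of the tuple of identities in any one term. Taking $I=\mathbb N$, we get
an extension to categories of the observations made for groups and monoids in
\cite[\S\S2,~4]{B}.

\end{document}
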